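\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\tmf}{\operatorname{tmf}}
\newcommand{\TMF}{\operatorname{TMF}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\BPR}[1]{BP_{\R}\langle #1\rangle}

\begin{document}
\title[Stunted projective spaces in connective $TMF(3)$]
{Stunted projective spaces in connective $TMF(3)$ and at higher heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\tmf_0(3)$-homology of every stunted real projective space as an explicit direct sum of cyclic groups. The case of $RP^\infty$ is due to Davis and Mahowald. Our formula holds for the Real truncated Brown--Peterson spectrum $\BPR n$ at every height $n\ge1$ and in every $RO(C_2)$-degree.
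\end{abstract}
\maketitle

\section{Introduction}

In \cite{DM}, Davis and Mahowald compared three connective models for the spectrum $\TMF(3)$ of \cite{MR}. One of these is the smash product of $\tmf$ with a complex having ten cells. In \cite[Theorem 5.1]{DM} they calculated its homology groups on $P_1=RP^\infty$, as preparation for obstruction theory, and they left open the stunted and the finite projective spaces. Carrick, Hill, and Ravenel \cite{CHR} have since identified this model with $\tmf_0(3)$, which by \cite{HM} is the fixed point spectrum of a form of $\BPR2$. Here we carry out the calculation for all stunted projective spaces $P_k^m$ and all $\BPR n$.

In Section \ref{groups} we state the answer, Theorem \ref{main}. It gives the groups in all $RO(C_2)$-degrees, with all additive extensions solved, in terms of binomial coefficients mod 2. One consequence is that the $\tmf_0(3)$-homology of a stunted projective space injects into its $\TMF_0(3)$-homology. We do not determine the full module structure over the coefficient ring. In particular, we do not rederive the products with $\eta$ and $\nu$ recorded in \cite{DM}.

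The proof occupies Sections \ref{thom}--\ref{ext} and needs no machine calculation. Its main new ingredient, Proposition \ref{divide}, says that on a finite projective space the powers of the Real orientation class are as divisible by the Euler class of the sign representation as mod 2 cohomology allows. In Section \ref{bock} we use this to find every differential in a Bockstein spectral sequence. In Section \ref{ext} we pass from homotopy fixed points to fixed points and solve the extensions with the transfer.

In Section \ref{proj} we write out the case of $RP^\infty$ at all heights and compare it with \cite{DM}.

The case of a single cell is in \cite{HK} and \cite{GM}, and at height 1 the integer-graded groups are the classical $bo_*(P_k^m)$. The other earlier calculations known to us concern periodic theories. Kitchloo and Wilson \cite{KW1} and Banerjee \cite{Ban} computed $ER(2)^*(RP^m)$ for $m$ even and for $m\equiv1\pmod 8$. Closest to this paper is work of Balderrama \cite{Bal}, who found an associated graded of the cohomology of the infinite spectra $P_k$ for even-periodic Real Landweber exact theories of any height. We follow him in treating all these Thom spectra together and in forcing differentials from a known permanent cycle. Proposition \ref{lift}(a) is a version of his differentials and of the orientation theorem \cite[Theorem 1.4]{KW2}. The covering used for Proposition \ref{divide} comes from the proof of the product inequality for Lusternik--Schnirelmann category \cite{Fox}.

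\section{The groups}\label{groups}

In this section we state the main theorem. Everything is localized at 2. Let $G=C_2$, let $\sigma$ be the sign representation, and let $\rho=1+\sigma$. For $V=p+q\sigma$, the symbol $\pi_V$ denotes equivariant homotopy, and $\pi_*^e$ denotes the homotopy of the underlying spectrum. Let $M=MU_\R$ be Real bordism, and let $v_0=2,v_1,v_2,\ldots$ be the usual elements of $MU_*$.

Fix $n\ge1$, and put $K=2^{n+1}$ and $R=\Z_{(2)}[v_1,\ldots,v_n]$. Throughout, $E$ is a $G$-spectrum with the following properties.
\begin{enumerate}[(E1)]
\item It is an $M$-module up to homotopy, with a module map $M\to E$ which carries $R\subset MU_*$ isomorphically onto $\pi_*^eE$.
\item It is strongly even: for all $j$, $\pi_{j\rho-1}E=0$ and the restriction $\pi_{j\rho}E\to\pi^e_{2j}E$ is an isomorphism.
\end{enumerate}
These hold for $\BPR n$ by \cite{GM}, and for $n=2$ they hold for $E=\tmf_1(3)$ by \cite{HM}. In the latter case $E^G=\tmf_0(3)$.

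For integers $k\le m$, let $P_k^m$ be the stunted projective spectrum with cells in dimensions $k$ through $m$, with trivial $G$-action, and put $P_k=P_k^\infty$. By Atiyah duality \cite{At},
\[Y:=F(P_k^m,E)\simeq E\wedge\Sigma P_{-m-1}^{-k-1}.\]
Thus in integer degrees
\[\pi_pY=(E^G)^{-p}(P_k^m)=(E^G)_{p-1}(P_{-m-1}^{-k-1}),\]
and one calculation gives both homology and cohomology. We also allow $k=-\infty$, meaning $Y=E\wedge\Sigma P_{-m-1}$.

The answer is expressed in monomials $a^rv\tau^lt^c$, where $r,l\in\Z$, $k\le c\le m$, and $v=v_0^{e_0}\cdots v_n^{e_n}$. The \emph{weight} of $v$ is $w=\sum e_i(2^i-1)$. If $v\ne1$, its \emph{level} is the least $s$ with $e_s>0$. The monomial has degree
\[w\rho+l(1-\sigma)-c-r\sigma,\]
and we say that it lies on the cell $c$. We call $c$ a \emph{free cell} if $c=k$ is even or $c=m$ is odd. We call it a \emph{torsion cell} if $c$ is even and $c>k$.

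For $s\ge0$ and $k\le i\le m$, define
\begin{align*}
g_s(i)&=\max\{g: 0\le g<2^s,\ g\le m-i,\ \tbinom ig\text{ is odd}\},\\
\mu_s(i)&=\tau^{g_s(i)}t^{i+g_s(i)},\\
L_s&=\{\tau^{2^sj}\mu_s(i): k\le i\le m,\ j\in\Z\}.
\end{align*}
An element of $L_s$ determines $i$ and $j$. Let $i'=i+2^s$ if $\binom i{2^s}$ is odd, and $i'=i-2^s$ if it is even. We say that $i$ is \emph{paired} at level $s$ if $k\le i'\le m$. Put
\[\ell_s(i)=\begin{cases}2^s-1+(i\bmod 2^s)-g_s(\max(i,i'))&\text{if $i$ is paired,}\\ 2^{s+1}-1&\text{if not.}\end{cases}\]

\begin{defin}
The \emph{symbols} are the following monomials.
\begin{enumerate}[(A)]
\item $a^rv\tau^{2^{s+1}j}\mu_{s+1}(i)$, where $v\ne1$ has level $s$, $k\le i\le m$, $j\in\Z$, and $0\le r<\ell_s(i)$.
\item $a^r\tau^lt^c$, where $\tau^lt^c\in L_{n+1}$, $r\ge0$, and $l\ge0$.
\item $a^r\tau^lt^c$, where $\tau^lt^c\in L_{n+1}$, $r<0$, and $l<0$. The degree of such a symbol is taken to be one less than that of the monomial.
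\end{enumerate}
A \emph{string} is a maximal sequence $y_1,\ldots,y_e$ of symbols with $r=0$ on torsion cells such that $y_{j+1}=v_1\tau t^2y_j$. Its terms all have the same degree. It is \emph{closed} if $\tau y_e$ is a symbol, and \emph{open} otherwise.
\end{defin}

\begin{thm}\label{main}
For every $n\ge1$, all $-\infty\le k\le m<\infty$, and every $V\in RO(G)$, the group $\pi_VY$ is isomorphic to the direct sum of
\begin{enumerate}[(a)]
\item one $\Z_{(2)}$ for each monomial $v\tau^lt^c$ of degree $V$ on a free cell, with $l$ even and $v$ not divisible by $v_0$;
\item one $\Z/2^e$ for each closed string, and one $\Z/2^{e+1}$ for each open string, of degree $V$ with $e$ terms;
\item $u-u'$ copies of $\Z/2$, where $u$ is the number of symbols of degree $V$ with $r\ne0$ and $u'$ is the number of open strings of degree $V$.
\end{enumerate}
\end{thm}

\begin{cor}\label{inject}
Suppose that the image in $R$ of $f\in\pi_{*\rho}M$ is congruent to a positive power of $v_n$ modulo $(2,v_1,\ldots,v_{n-1})$. Then $\pi_pY\to\pi_p(Y[f^{-1}])$ is injective for all $p\in\Z$. In particular, $\tmf_0(3)_*(P)\to\TMF_0(3)_*(P)$ is injective for every stunted projective space $P$, finite or infinite.
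\end{cor}

\begin{rmk}
In integer degrees there are no symbols of type (C), and those of type (B) are the $t^i$ with $g_{n+1}(i)=0$. A pair $(v,i)$ gives at most one symbol of type (A), because $r$ must be the least residue of $w-g_{s+1}(i)$ mod $2^{s+1}$. It occurs if $r<\ell_s(i)$, and its degree is then $2w-i-g_{s+1}(i)-r$.

For example, take $n=2$, $k=-\infty$, and $m=-4$. In degree 12 the symbols form two closed strings, which begin with $v_1\tau t^{-10}$ and $v_1v_2\tau^4t^{-4}$. In degree 16 there are three open strings, which begin with $t^{-16}$, $v_2\tau^3t^{-10}$, and $v_2^2\tau^6t^{-4}$, and there are three symbols with $r\ne0$. Thus
\[\tmf_0(3)_{11}(P_3)\cong\Z/2^4\oplus\Z/2,\qquad \tmf_0(3)_{15}(P_3)\cong\Z/2^8\oplus\Z/2^5\oplus\Z/4.\]
\end{rmk}

\section{Thom classes modulo powers of $a$}\label{thom}

In this section we construct the classes from which all the differentials will be read. Signs play no role, and we ignore them in products.

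Let $a\in\pi_{-\sigma}S^0$ be the Euler class of $\sigma$. For a $G$-spectrum $X$, put $X/a^r=F(S(r\sigma)_+,X)$. This is the cofiber of $a^r$, and we write $\partial$ for the boundary map $\pi_V(X/a^r)\to\pi_{V+r\sigma-1}X$. We have
\[A:=\pi_\star(X/a)=\pi^e_*X[\tau^{\pm1}],\qquad |\tau|=1-\sigma,\]
and reduction mod $a$ is the restriction map $\res$. Let $Z_r\subset A$ be the image of $\pi_\star(X/a^r)$, let $B_r=\res\partial\,\pi_\star(X/a^r)$, and let $B_0=0$. Every $B_r$ is contained in every $Z_{r'}$. The Bockstein spectral sequence has pages $E^r=Z_r/B_{r-1}$, and its differentials are isomorphisms
\[d_r:Z_r/Z_{r+1}\to B_r/B_{r-1}\]
of degree $r\sigma-1$. We use the following standard facts; see \cite[Section 3]{Bal} for the last one.
\begin{itemize}
\item The group $\pi_V(X/a^r)$ is filtered with quotients $(Z_{r-i}/B_i)_{V+i\sigma}$, $0\le i<r$.
\item If $y\in\pi_\star(X/a^r)$ and $\partial y=a^ez$, then $\res y\in Z_{r+e}$ and $d_{r+e}(\res y)=\res z$.
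\item Let $X^h=F(EG_+,X)$. If $Z_r=Z_\infty$ for large $r$, then $\bigcap a^r\pi_\star X^h=0$ and $a^r\pi_\star X^h/a^{r+1}\pi_\star X^h\cong Z_\infty/B_r$.
\item The group $Z_2$ consists of the $G$-invariant elements of $A$. From $E^2$ on, this is the homotopy fixed point spectral sequence, so the Leibniz rule holds and $2E^r=0$.
\end{itemize}

For $X=M$ the spectral sequence is known by \cite{HK}; see also \cite[Appendix A]{GM}. Restriction identifies $\pi_{w\rho}M$ with $MU_{2w}$, and we always place $MU_{2w}$ in degree $w\rho$. Put $N=2^s$ and $I_s=(v_0,\ldots,v_{s-1})$. Then
\begin{equation}\label{point}
\begin{gathered}
E^r=(MU_*/I_s)[\tau^{\pm N}]\quad\text{for }N\le r<2N,\\
d_{2N-1}(\tau^{Nj})=\begin{cases}v_s\tau^{N(j-1)}&j\text{ odd,}\\0&j\text{ even.}\end{cases}
\end{gathered}
\end{equation}

For $k\ge0$, $P_k^m$ is the Thom space of $k\xi$ over $RP^{m-k}$, where $\xi$ is the tautological line bundle. Put $F_k^m=F(P_k^m,M)$ and $F_k=F_k^\infty$. The Thom diagonal gives products $F_j\wedge F_k^m\to F_{j+k}^{j+m}$. These commute with the maps $F_k^m\to F_{k'}^m$, $k'\le k$, which we omit from the notation. The \emph{bottom coefficient} of a class on $P_k^m$ is its restriction to $S^k$.

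Let $t^2\in MU^2(P_2)$ be the Thom class of $\xi\otimes\mathbb C$, and let $t^{2c}\in MU^{2c}(P_{2c})$ be its $c$th power. Let $x\in\pi_{-\rho}F_1$ be the restriction of the Real orientation of $CP^\infty$ to the fixed set $RP^\infty=P_1$. Its bottom coefficient is $a$, and $\res x=\tau t^2$. For $V=p+q\sigma$, put $D(V)=p-q$.

\begin{lem}\label{gap}
Let $N=2^s\ge2$. If $D(V)\equiv-1\pmod N$, then $\pi_V(F_0/a^{N-1})=0$.
\end{lem}

\begin{proof}
We first claim that for $F_0$
\[E^r=(MU_*/I_b)[[x]]/([2](x))\,[\tau^{\pm2^b}]\quad\text{for }2^b\le r<2^{b+1}.\]
The spectrum $F(CP^\infty_+,M)$ is a product of $\rho$-suspensions of $M$, so its pages are those of (\ref{point}) with $x$ adjoined as a power series variable. They map to the pages for $F_0$, and on $E^1$ this map is the quotient by $[2](x)$. If the claim holds for some $b$, the map is onto on these pages and so determines their differentials. Now $v_b$ is not a zero divisor modulo $(I_b,[2](x))$, because $[2](x)$ is nonzero in the domain $(MU_*/I_{b+1})[[x]]$. The claim for $b+1$ follows. In particular, $E^{2^b}$ vanishes in degrees with $D\not\equiv0\pmod{2^{b+1}}$.

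The group in the lemma is filtered by the groups $(Z_{N-1-i}/B_i)_{V+i\sigma}$ for $0\le i\le N-2$. Let $2^b$ be the largest power of 2 dividing $i+1$. Then $D(V+i\sigma)\not\equiv0\pmod{2^{b+1}}$ and $N-1-i\ge2^b$. So in this degree $Z_{N-1-i}\subset Z_{2^b}=B_{2^b-1}\subset B_i$.
\end{proof}

\begin{prop}\label{lift}
Let $N=2^s\ge1$.
\begin{enumerate}[(a)]
\item The class $t^{2N}$ lifts to $\pi_\star(F_{2N}/a^{2N-1})$.
\item If $W\in\pi_\star(F_{2N}/a^{2N-1})$ lifts $\tau^Nt^{2N}$, then $x^N=W$ in $\pi_\star(F_N/a^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=1$ there is nothing to prove. Let $N\ge2$. By induction, $t^N$ lifts modulo $a^{N-1}$. Multiplication by the $f$th power of a lift is an equivalence $\Sigma^{-Nf}F_0/a^{N-1}\to F_{Nf}/a^{N-1}$, since it is the Thom isomorphism on underlying spectra. Hence Lemma \ref{gap} also holds for $F_N$ and $F_{2N}$.

(a) We first show that $d_{N-1}(t^{2N})=0$. For $N\ge4$ this follows from the Leibniz rule, since $t^{2N}$ is a square and $2E^{N-1}=0$. For $N=2$ we must show that $t^4$ is invariant. Conjugation multiplies $t^2$ by $\pm\iota(x)/x$, where $\iota$ is the formal inverse. The series $\iota(x)/x+1$ is divisible by $x$, and $\iota(x)/x-1$ is divisible by $[2](x)/x$. So $(\iota(x)/x)^2\equiv1$ modulo $[2](x)$, as required.

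Thus $t^{2N}$ lifts modulo $a^N$. The obstruction to lifting it modulo $a^{2N-1}$ lies in $\pi_{-2N+N\sigma-1}(F_{2N}/a^{N-1})$, which is zero by the lemma.

(b) The difference $x^N-W$ vanishes mod $a$. So it comes from $\pi_{-N\rho+\sigma}(F_N/a^{N-1})$, which is zero by the lemma.
\end{proof}

\begin{prop}\label{divide}
Let $b,h\ge0$, and let $g$ be the largest integer at most $h$ for which $\binom bg$ is odd. There is a class $\zeta_{b,h}\in\pi_\star F_b^{b+h}$ with
\[x^b=a^{b-g}\zeta_{b,h}.\]
Its restriction $\res\zeta_{b,h}$ comes from a class on $P_{b+g}^{b+h}$ whose bottom coefficient is an odd multiple of $\tau^g$.
\end{prop}

\begin{proof}
For the first statement we may assume $g<b$. The binary digits of $g$ are among those of $b$. Let $N$ be the largest power of 2 dividing $b-g$. Define $\alpha,\beta\ge1$ by
\[\alpha N=b-g,\qquad \beta N=g-(g\bmod N)+N.\]
Then $\binom b{\beta N}$ is odd and $\beta N>g$, so $h<\beta N$. Also $b\ge(\alpha+\beta-1)N$. It therefore suffices to show that $x^{(\alpha+\beta-1)N}$ vanishes on the Thom space of $(\alpha+\beta-1)N\xi$ over the $G$-space
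\[X=S(\alpha N\sigma)\times RP^{\beta N-1}.\]

The class $W$ of Proposition \ref{lift}(b) restricts to zero on $P_N^{2N-1}$. Hence $x^N$ vanishes on the Thom space of $N\xi$ over $S(N\sigma)\times RP^{N-1}$. Write a point of $X$ as $(y,[z])$, where $y=(y_1,\ldots,y_\alpha)$ and $z=(z_1,\ldots,z_\beta)$ are unit vectors with $y_i,z_j\in\R^N$. Let $U_{ij}$ be the open $G$-set on which $|y_i||z_j|$ is positive and exceeds every other $|y_{i'}||z_{j'}|$ with $i'+j'=i+j$. These sets cover $X$, as one sees by taking the last nonzero $y_i$ and $z_j$. Those with the same value of $i+j$ are disjoint.

The map $(y,[z])\mapsto(y_i/|y_i|,[z_j])$ sends $U_{ij}$ equivariantly to $S(N\sigma)\times RP^{N-1}$ and pulls $\xi$ back to $\xi$. So $x^N$ vanishes over each of the $\alpha+\beta-1$ open sets $\coprod_{i+j=c}U_{ij}$. Lift it to the cohomology relative to each of these sets and multiply the lifts. The product lies in the cohomology relative to all of $X$, which is zero. This proves the first statement.

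Now map $M$ to Borel cohomology with $\F_2$ coefficients. There $a$ is not a zero divisor, and $x$ becomes the Euler class $t(\tau t+a)$ of $\xi\oplus(\sigma\otimes\xi)$. Thus $\zeta_{b,h}$ becomes
\[\sum_{c\le g}\tbinom bc\,a^{g-c}\tau^ct^{b+c},\]
which is $\tau^gt^{b+g}$ mod $a$. The class $\res\zeta_{b,h}$ has cohomological dimension $b+g$. It comes from $P_{b+g}^{b+h}$ because $MU$ is connective, and we have just seen that its coefficient on the cell $b+g$ is odd.
\end{proof}

\section{The Bockstein spectral sequence of $P_k^m$}\label{bock}

In this section we compute the spectral sequence for $Y$ when $k$ is finite. Adding a large power of 2 to $k$ and $m$ merely suspends $P_k^m$, by James periodicity, and it preserves the functions $g_s$ and $\ell_s$. So we may assume $k\ge0$.

Filter $A=\pi^e_*Y[\tau^{\pm1}]$ by the images of the groups for $P_c^m$. In the Atiyah--Hirzebruch spectral sequence, the only differential is multiplication by 2 from an odd cell to the next cell, since the classes $t^{2c}$ exist. So the filtration quotient on the cell $c$ is $R[\tau^{\pm1}]t^c$ if $c$ is a free cell, $(R/2)[\tau^{\pm1}]t^c$ if $c$ is a torsion cell, and zero otherwise. The torsion subgroup $A'$ of $A$ is the part built from the torsion cells.

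We define the \emph{leading monomial} of a nonzero homogeneous element of $A$ as follows. Take its component on the lowest cell possible. Write the coefficient as $2^{e_0}f$ with $f\not\equiv0\pmod2$. Then take $v_0^{e_0}$ times the monomial of $f$ mod 2 for which $(e_n,\ldots,e_1)$ is lexicographically largest. We will use three properties of this ordering.
\begin{itemize}
\item An element of $R$ of the same weight as $v_s$ which is congruent to $v_s$ modulo $(v_0,\ldots,v_{s-1})$ has leading monomial $v_s$, for $s\ge1$.
\item Write $\lead H$ for the set of leading monomials of a subgroup $H\subset A_V$. If $H\subset H'$ and $\lead H'\setminus\lead H$ has $u<\infty$ elements, then $[H':H]=2^u$.
\item On a torsion cell $c\le m-2$, doubling an element multiplies its leading monomial by $v_1\tau t^2$. On the last torsion cell, doubling gives zero. This is because $[2](x)/x$, which is $2+v_1x$ modulo $2x$ and $x^2$, annihilates $t^c$ on $P_{c-1}$.
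\end{itemize}

The pattern of differentials comes from the following matching.

\begin{lem}\label{match}
Let $N=2^s$. Then $L_{s+1}\subset L_s$, and there is a bijection $\phi:L_s\setminus L_{s+1}\to L_{s+1}$ given by
\begin{align*}
\tau^{Nj}\mu_{s+1}(i)&\mapsto\tau^{N(j-1)}\mu_{s+1}(i)&&\text{if $i$ is unpaired and $j$ is odd,}\\
\tau^{Nj}\mu_s(i)&\mapsto\tau^{Nj}\mu_s(i+N)&&\text{if $i$ is paired with $i+N$ and $j\in\Z$.}
\end{align*}
\end{lem}

\begin{proof}
If $\binom iN$ is even or $i+N>m$, then $\mu_{s+1}(i)=\mu_s(i)$. Otherwise $i$ is paired with $i+N$. In that case Lucas's theorem gives
\begin{equation}\label{digits}
g_s(i)=i\bmod N,\qquad g_{s+1}(i)=N+g_s(i+N),
\end{equation}
and so $\mu_{s+1}(i)=\tau^N\mu_s(i+N)$.

Thus an unpaired $i$ contributes to $L_{s+1}$ the monomials $\tau^{Nj}\mu_s(i)$ with $j$ even. A pair $(i,i+N)$ contributes all the $\tau^{Nj}\mu_s(i+N)$ and none of the $\tau^{Nj}\mu_s(i)$.
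\end{proof}

Let $0\le s\le n$, let $\mu\in L_s\setminus L_{s+1}$ have index $i$ as in the lemma, and let $v$ be a monomial in $v_s,\ldots,v_n$. We call $v\mu$ a \emph{source} and $vv_s\phi(\mu)$ its \emph{target}. Both have \emph{length} $\ell_s(i)$; paired indices have the same value of $\ell_s$. A source of degree $V$ and length $r$ has its target in degree $V+r\sigma-1$. All lengths are less than $K$.

Every monomial $v\mu$, with $\mu\in L_0$, is exactly one of the following: a source, a target, or an element of $L_{n+1}$. Indeed, let $s\le n+1$ be largest with $\mu\in L_s$. Then $v\mu$ is a target if $v$ has level less than $s$. Otherwise it is a source if $s\le n$, and it lies in $L_{n+1}$ if $s=n+1$.

Length zero occurs only for paired indices at level 0. These sources lie on odd cells below $m$, and their targets are the multiples of $v_0$ on torsion cells. They are exactly the monomials that do not occur in $A$, and we discard them.

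\begin{thm}\label{diff}
For every $r\ge1$, the set $\lead B_r$ consists of the targets of length at most $r$. The set $\lead Z_r$ consists of all monomials of $A$ except the sources of length less than $r$.
\end{thm}

\begin{proof}
We first construct, for each source of length $r$, an element of $Z_r$ with that leading monomial whose $d_r$ is represented by an element led by the target. We work with $M$ and then map to $E$. Since the $v_i$ are permanent cycles, it is enough to treat $v=1$.

Fix $s\le n$ and $N=2^s$. By (\ref{point}) and Proposition \ref{lift}(a), for $j\in\Z$ and $f\ge0$ there is a class
\[\Theta\in\pi_\star(F_{2Nf}/a^{2N-1})\quad\text{lifting}\quad\tau^{Nj}t^{2Nf}.\]
By naturality and (\ref{point}), the bottom coefficient of $\res\partial\Theta$ is, modulo $I_s$,
\begin{equation}\label{bottom}
v_s\tau^{N(j-1)}\ \text{ if $j$ is odd,}\qquad 0\ \text{ if $j$ is even.}
\end{equation}

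\emph{Unpaired indices.} Write $i=2Nf+b$ with $0\le b<2N$, and consider
\[y=\Theta\,\zeta_{b,m-i}\in\pi_\star(F_i^m/a^{2N-1}).\]
By Proposition \ref{divide}, $\res y$ has leading monomial $\tau^{Nj}\mu_{s+1}(i)$. Let $i$ be unpaired and $j$ odd. Then $\partial y=(\partial\Theta)\zeta_{b,m-i}$, and by (\ref{bottom}) its restriction has leading monomial $v_s\tau^{N(j-1)}\mu_{s+1}(i)$. This is the required differential of length $2N-1$. Taking instead $s=n$, $j$ even, and $i$ arbitrary, we find that
\begin{equation}\label{perm}
L_{n+1}\subset\lead Z_{K-1}.
\end{equation}

\emph{Paired indices.} Here $s\ge1$, and $i=2Nf+N+b$ with $0\le b<N$ and $i+N\le m$. Put $g=g_s(i+N)$, and let $W$ be as in Proposition \ref{lift}(b). Since $(x^N-W)\Theta$ vanishes modulo $a^N$, we can write
\[x^N\Theta-W\Theta=a^N\Psi,\qquad \Psi\in\pi_\star(F_{2Nf+N}/a^{N-1}).\]
Applying the boundary map gives $\partial\Psi=x^N\partial\Theta-\partial(W\Theta)$.

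On the bottom cell, $x^N$ is $a^N$ and $W\Theta$ is zero. So the bottom coefficients of $\Psi$ and $\Theta$ have the same image under $a^N:\pi_\star(M/a^{N-1})\to\pi_\star(M/a^{2N-1})$. Their restrictions therefore differ by an element of the group $B_N$ for $M$. By (\ref{point}), the bottom coefficient of $\res\Psi$ is then an odd multiple of $\tau^{Nj}$.

Let $y=x^b\Psi\in\pi_\star(F_i^m/a^{N-1})$. The leading monomial of $\res y$ is $\tau^{Nj+b}t^{i+b}=\tau^{Nj}\mu_s(i)$. By Proposition \ref{divide} and (\ref{digits}),
\[\partial y=x^{N+b}\partial\Theta-x^b\partial(W\Theta)=a^{b-g}z,\]
where
\[z=\zeta_{N+b,\,m-i}\,\partial\Theta-\zeta_{b,\,m-i-N}\,\partial(W\Theta).\]
The restrictions of both terms of $z$ come from $P_{i+N+g}^m$. The class $W\Theta$ lifts $\tau^{N(j+1)}t^{2N(f+1)}$, so (\ref{bottom}) applies to it with $j+1$ in place of $j$. Exactly one of $j$ and $j+1$ is odd. Hence the coefficient of $\res z$ on the cell $i+N+g$ is $v_s\tau^{Nj+g}$ modulo $I_s$, and its leading monomial is $v_s\tau^{Nj}\mu_s(i+N)$. This is the required differential of length $N-1+b-g=\ell_s(i)$.

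\emph{There are no other differentials.} We argue by induction, assuming the theorem for $Z_r$ and $B_{r-1}$. Fix a degree $V$, and let $u$ be the number of sources of length $r$ in that degree. It is also the number of targets of length $r$ in degree $V+r\sigma-1$.

Suppose that $r<K-1$ and $u$ is finite. The set $\lead Z_{r+1}$ contains all targets, all longer sources, and, by (\ref{perm}), all of $L_{n+1}$. So $|Z_r/Z_{r+1}|\le2^u$ in degree $V$. The constructed targets give $|B_r/B_{r-1}|\ge2^u$ in degree $V+r\sigma-1$. These two groups are isomorphic, so equality holds in both, and the induction continues.

The number $u$ is infinite only when $r=1$ and the degree $V$ contains monomials on a free cell with an odd exponent of $\tau$. All of those monomials are sources, and by (\ref{point}) $d_1$ induces multiplication by 2 on $A/A'$ there. So $Z_2\subset A'$ in degree $V$, the boundaries in $A'$ come from $A'$, and the leading monomials of boundaries on the free cell are the multiples of $v_0$. The preceding count now applies to $A'$.

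Finally let $r=K-1$. No element of $L_{n+1}$ leads a boundary of any length. Indeed, an element with such a leading monomial has nonzero image in mod 2 cohomology, and the spectral sequence for Borel cohomology mod 2 has no differentials.

If the degree $V$ contains an element of $L_{n+1}$, that monomial comes first in the ordering. So the elements of $Z_r$ not led by it form a subgroup, and this subgroup contains the elements constructed above. The count, applied to $d_r$ on this subgroup, shows that no source of length $r$ lies in $\lead Z_{r+1}$. Thus $\lead Z_{r+1}$ consists of the targets and possibly some elements of $L_{n+1}$. For each $r'\ge r$ we have $B_{r'}\subset Z_{r+1}$, so $\lead B_{r'}$ is exactly the set of all targets. It follows that there are no later differentials and that $|Z_r/Z_{r+1}|=2^u$. Hence all of $L_{n+1}$ survives.
\end{proof}

\section{Fixed points and extensions}\label{ext}

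In this section we prove Theorem \ref{main} and Corollary \ref{inject}. We take $k$ finite until the end of the proof of the theorem.

By Theorem \ref{diff}, $\pi_VY^h$ is filtered, first by powers of $a$ and then by leading monomials, with quotients $\Z/2$. The quotients are indexed by the symbols of type (A) and by the monomials $a^r\mu$ with $\mu\in L_{n+1}$ and $r\ge0$. Only finitely many of these in each degree have $r>0$. Those of type (A) are represented by elements killed by a power of $a$.

\begin{prop}\label{genuine}
The image of $\pi_VY\to\pi_VY^h$ is filtered with quotients indexed by the symbols of types (A) and (B) of degree $V$. The kernel is an $\F_2$-vector space with a basis indexed by the symbols of type (C) of degree $V$.
\end{prop}

\begin{proof}
Let $C$ be the cofiber of $E\to E^h$. Its underlying spectrum is contractible, so $a$ acts invertibly on $\pi_\star C$.

Apply Theorem \ref{diff} with $k=m=0$. A symbol $a^rv\tau^l$ of type (A) in degree $j\rho$ has $2l+r=0$, $2^{s+1}\mid l$, and $r<2^{s+1}$, so $r=0$. Hence the kernel of $\res$ on $\pi_{j\rho}E^h$ is $\Z/2$, generated by $a^{-2j}\tau^j$, if $j$ is a negative multiple of $K$, and it is zero otherwise. By (E2), this kernel maps isomorphically to $\pi_{j\rho}C$. So $\pi_\star C$ has an $\F_2$-basis consisting of the $a^r\tau^{Kj}$ with $r\in\Z$ and $j<0$.

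For $\mu=\tau^{Kj}\mu_{n+1}(i)$, choose $y_\mu\in\pi_\star F(P_i^m,E^h)$ whose restriction has leading monomial $\mu$. The $a^ry_\mu$, $r\in\Z$, form a basis of $a^{-1}\pi_\star Y^h$. The same holds with $k$ replaced by $i$ or by $i+1$. So $y_\mu$ does not come from $P_{i+1}^m$ after inverting $a$. Its bottom coefficient is therefore nonzero after inverting $a$, and for degree reasons it is $a^{g_{n+1}(i)}\tau^{Kj}$.

By induction on the number of cells, the images of the $a^ry_\mu$ with $j<0$ and $r\in\Z$ form a basis of $\pi_\star F(P_k^m,C)$. If $j\ge0$, then $y_\mu$ maps to zero, since $\pi_{p+q\sigma}F(P_i^m,C)=0$ for $p\ge-i$. Elements killed by a power of $a$ also map to zero.

Note that $j<0$ exactly when $\mu$ has a negative exponent of $\tau$. Thus the kernel of $\pi_\star Y^h\to\pi_\star F(P_k^m,C)$ is filtered by the symbols of types (A) and (B). The cokernel has as a basis the $a^ry_\mu$ with $j<0$ and $r<0$. The long exact sequence gives the result.
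\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{genuine}, $\lead(\res\pi_VY)$ is the set of symbols of degree $V$ with $r=0$, and the kernel of $\res$ on $\pi_VY$ has order $2^u$. In particular $\pi_VY$ is finitely generated. On a free cell, the multiples of $v_0$ are symbols if $l$ is even, and there are no symbols with $r=0$ if $l$ is odd. This gives the rank stated in (a).

Let $T$ be the torsion subgroup of $\pi_VY$. Then $J=\res T$ is the intersection of $\res\pi_VY$ with $A'$, and $\lead J$ is the union of the strings of degree $V$. By the rule for doubling, every string ends on the last torsion cell $m_0$. Choosing an element of $J$ led by the first term of each string gives
\begin{equation}\label{J}
J\cong\bigoplus_{\text{strings}}\Z/2^e,\qquad |T|=2^u|J|.
\end{equation}

A finite abelian 2-group $T$ is determined by its order and by the group $2T$, so it remains to find $2T$. In $\pi_0M$ we have $\tr(1)=2$, so $\tr\circ\res=2$ on the homotopy of any $M$-module. The transfer $A_V\to\pi_VY$ is the boundary map applied after multiplication by $\tau$. Hence
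\[2T=\tr J\cong J/J_0,\qquad J_0=\{y\in J:\tau y\in\res\pi_{V+1-\sigma}Y\}.\]
For $y\in J_0$ we have $2y=\res\tr y=0$. So $J_0$ lies in the last filtration $(R/2)[\tau^{\pm1}]t^{m_0}$ of $A'$.

For each $l$, the elements $f\in R/2$ with $f\tau^lt^{m_0}\in\res\pi_\star Y$ form an ideal $\mathfrak a_l$. If $\tau^lt^{m_0}$ is a symbol, it is the unit ideal. If not, let $s\le n+1$ be largest with $\tau^lt^{m_0}\in L_s$. Then the leading monomials of $\mathfrak a_l$ are those of $(v_1,\ldots,v_{s-1})$. A homogeneous element led by $v_i$ is $v_i$ plus a polynomial in $v_1,\ldots,v_{i-1}$. So $\mathfrak a_l=(v_1,\ldots,v_{s-1})$.

It follows that the last term of each string is itself an element of $J$, and that $J_0$ is spanned by the last terms of the closed strings. We claim that
\begin{equation}\label{2T}
2T\cong\bigoplus_{\text{closed}}\Z/2^{e-1}\oplus\bigoplus_{\text{open}}\Z/2^e.
\end{equation}
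This is clear if $J_0=0$, and also if all strings have one term.

Otherwise, $J_0$ has a nonzero element of positive weight. The two relevant ideals $\mathfrak a_l$ and $\mathfrak a_{l+1}$ are then nonzero, so both contain $v_1$. Thus $J_0$ contains every multiple of $v_1$ on the cell $m_0$ in degree $V$. For a string with $e\ge2$, both its last term and $2^{e-1}$ times its generator in (\ref{J}) are such multiples. So the string is closed, and the element of order 2 in its summand lies in $J_0$. For a string with $e=1$, take the monomial itself as generator. By comparing orders, $J_0$ is the sum of the subgroups of order 2 in the summands belonging to closed strings. This proves (\ref{2T}).

Since $T$ maps onto $J$, it has at least as many cyclic summands as there are strings. With (\ref{J}) and (\ref{2T}), this gives $u\ge u'$. The group described by (b) and (c) has the same order as $T$ and the same subgroup of doubles, so it is isomorphic to $T$.

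For $k=-\infty$, fix $q$. The calculation for one cell shows that $\pi_{p+q\sigma}E=0$ for $p\ll0$, so each $\pi_VY$ stabilizes as $k\to-\infty$. The symbols in each degree also stabilize. Indeed, changing $k$ affects only symbols with index $i$ near or below $k$, and for fixed $q$ their degrees $p$ tend to infinity with $-k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inject}]
We may assume that $k$ is finite. In integer degrees, Proposition \ref{genuine} embeds $\pi_pY$ in $\pi_pY^h$. The filtration quotients of its image are symbols of type (A), or of type (B) with $r=0$. Multiplying such a symbol by a positive power of $v_n$ gives a symbol of type (A). The leading monomial of any power of $f$ is a power of $v_n$, so every power of $f$ acts injectively.

For the last statement, $\TMF_1(3)$ is obtained from $\tmf_1(3)$ by inverting the discriminant $\Delta\in\pi_{12\rho}$ \cite{HM}. We have $\Delta=a_3^3(a_1^3-27a_3)\equiv v_2^4$ modulo $(2,v_1)$.
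\end{proof}

\section{Real projective space at all heights}\label{proj}

In this section we specialize to $P_1=RP^\infty$. As in \cite{DM}, we grade by $\Sigma P_1$, so that $k=-\infty$ and $m=-2$.

Let $v$ be a monomial in $v_2,\ldots,v_n$ of weight $w$. Let $s$ be its level, with $s=n$ if $v=1$, and let $g$ be the least residue of $w$ mod $2^{s+1}$. For $e\ge1$, put $\kappa(v,e)=1$ if $e+g$ is a power of 2 or a multiple of $2^s$, and $\kappa(v,e)=0$ otherwise.

\begin{thm}\label{P1}
The group $(E^G)_p(\Sigma P_1)$ is finite. If $p\not\equiv0\pmod4$, it is an $\F_2$-vector space. If $p\equiv0\pmod 4$, it is the direct sum of an $\F_2$-vector space and the following groups, indexed by the pairs $(v,e)$ with $2(e+w)=p$:
\begin{itemize}
\item $\Z/2^{e-1+\kappa(v,e)}$ if $e\ge2$ and $p\equiv0\pmod8$;
\item $\Z/2^{e+\kappa(v,e)}$ if $e\ge2$ and $p\equiv4\pmod8$;
\item $\Z/4$ if $e=1$ and $g+1\in\{2,4,\ldots,2^s\}$.
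\end{itemize}
In every degree its order is $2^{u_0+u_1}$. Here $u_0=1$ if $p\in\{2,4,\ldots,2^n\}$ or $p$ is a positive multiple of $2^{n+1}$, and $u_0=0$ otherwise. The number $u_1$ counts the tuples $(v',z,h,j,r)$ in which $v'\ne1$ is a monomial in $v_1,\ldots,v_n$, of level $s'$ and weight $w'$, and the nonnegative integers $z,h,j,r$ satisfy
\[w'=r+h+2^{s'+1}j,\qquad p=z+r+2^{s'+2}j,\qquad h<\min(2^{s'+1},z/2),\]
together with one of the conditions
\begin{enumerate}[(i)]
\item $z\in\{2,4,\ldots,2^{s'}\}$ and $r<2^{s'+1}-1$;
\item $z$ is a positive multiple of $2^{s'+1}$ and $r<2^{s'}-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a level $s'\ge1$. Every $i\le-2$ is uniquely $h-z$, with $z$ as in (i) or (ii) and $0\le h<\min(2^{s'+1},z/2)$. The binary digits of $i$ show that $g_{s'+1}(i)=h$. In case (i) the index is unpaired, so $\ell_{s'}(i)=2^{s'+1}-1$. In case (ii) it is paired, and $\ell_{s'}(i)=2^{s'}-1$. There are no free cells, and hence no symbols of level 0.

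So the symbols of type (A) in degree $p$ are the $a^rv'\tau^{2^{s'+1}j+h}t^{2h-z}$ counted by $u_1$. The bounds on $r$ and $h$, with $w'\ge2^{s'}-1$, force $j\ge0$. The symbols of type (B) are counted by $u_0$. This gives the order.

The same description shows that $v\tau^wt^{-2e}$ is a symbol exactly when $\kappa(v,e)=1$. A monomial of level 1 with $r=0$ on a cell below $-2$ is a symbol exactly when its degree is divisible by 4, and no monomial with $r=0$ on such a cell is a symbol in any other integer degree.

On the cell $-2$, consider a monomial $v'\tau^{w'}t^{-2}$, taking $s'=n$ if $v'=1$. It is a symbol when $(w'\bmod 2^{s'+1})+1$ is a power of 2. The string which it ends is open exactly when this power is one of $2,\ldots,2^{s'}$. For level 1 this means that $p\equiv4\pmod8$. It never happens for $p\equiv2\pmod4$.

For $p\equiv0\pmod4$ and $e\ge2$, the pair $(v,e)$ therefore gives the string
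\[v_1^jv\tau^{w+j}t^{-2(e-j)},\qquad 1-\kappa(v,e)\le j<e.\]
All remaining strings have one term. Now apply Theorem \ref{main}.
\end{proof}

\begin{rmk}
For $n=2$, take $v=v_2^{e_2}$ and $e=e_1$. The summands above have order $2^{e_1}$, except for $\Z/8$ when $e_1=2$ and $e_2\equiv0\pmod8$, and $\Z/4$ when $e_1=1$ and $e_2\equiv1,3\pmod8$. These are the orders, and the two exceptions, found in \cite[Theorem 5.1]{DM}. The isolated classes there in degrees $5$, $6$, $7$, $21$, $22$, $23$, $36$, $37$, and $38$ match tuples of level 2 in case (i). The family in degrees $8i+2$ matches the symbols $a^2v_2\tau t^{2-8i}$. By Corollary \ref{inject}, this family too has nonzero image in $\TMF_0(3)$-homology.
\end{rmk}

\end{document}
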